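# Codimension Selection in the strong Functionalized Cahn-Hilliard Free Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Functionalized Cahn-Hilliard free energy was designed so that two parameters decide whether amphiphilic material assembles into bilayers, filaments or micelles. We prove that this selection takes place among global minimizers. We consider the strong functionalization in dimension $d\ge2$, with a double well that is logarithmic near the solvent phase. Each codimension $k=1,\dots,d$ is selected on an interval of the ratio of the two parameters: all but a vanishing fraction of the mass of any minimizer lies in the flat codimension-$k$ profile. No ansatz, symmetry or geometric hypothesis is imposed. On these intervals we compute the $\Gamma$-limit, and we locate the transition from filaments to micelles exactly. For nearby smooth, non-degenerate wells the selection persists up to a small fraction of the mass, uniformly in time along the gradient flow. The main tool is a sharp inequality for averages of bounded entire solutions of $\Delta u+2u\log u=0$.

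## 1 Introduction

Phase field models of amphiphilic mixtures originate in the work of Teubner and Strey (1987) and Gompper and Schick (1990). Within this family, the Functionalized Cahn-Hilliard (FCH) free energy of Gavish et al. (2011) is a small perturbation of a perfect square. In the strong scaling it reads

$$
\mathcal F_\varepsilon(u)=\int_\Omega \frac12\big(\varepsilon^2\Delta u-W'(u)\big)^2-\varepsilon\Big(\frac{\eta_1\varepsilon^2}{2}|\nabla u|^2+\eta_2W(u)\Big)\,dx. \tag{1.1}
$$

Here $\Omega=(\mathbb R/L\mathbb Z)^d$ with $d\ge2$, the function $u\in H^2(\Omega)$ is the density of amphiphile, and $\varepsilon$ is the molecular length. The double well $W$ has minima at the solvent phase $u=0$ and at $b_+>0$, with $W(0)=0>W(b_+)$. We take $\eta_1>0$ and $\eta_2\geq0$, and write $\eta:=\eta_2/\eta_1$. The associated gradient flow

$$
\partial_tu=\Delta\,\frac{\delta\mathcal F_\varepsilon}{\delta u} \tag{1.2}
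$$

conserves mass and decreases the energy. We work at the mass of a bilayer with $O(1)$ area,

$$
\int_\Omega u\,dx=\varepsilon M,\qquad M>0. \tag{1.3}
$$

In experiments, changing the shape of the molecule carries a mixture from bilayers through filaments to micelles (Jain and Bates, 2003). A basic question about the model is whether changing $\eta$ does the same.

The existing analysis starts from a prescribed morphology. Doelman et al. (2014) studied the spectra of spherical and cylindrical bilayers. Kraitzman and Promislow (2017) derived linear pearling conditions for general bilayers and, under two spectral assumptions, for filaments. Christlieb et al. (2017) analyzed the competition between the two by formal asymptotics, and Chen and Promislow (2020) proved nonlinear stability results for bilayers in the plane.

Global minimizers exist (Promislow and Zhang, 2013), but much less is known about their form. The closest work is that of Dai and Promislow (2020) on the weak scaling with highly amphiphilic wells, for which $W''(0^+)=\infty$. They obtain convergence to a bilayer for sequences that are supported near a given interface and obey additional tangential bounds. They also show that arrays of micelles can have lower energy. In other models of amphiphiles, Peletier and Röger (2009) derived bilayers in the plane, and Du et al. (2024) compared the energies of the three candidate shapes. We know of no result that identifies filaments as global minimizers of the FCH energy.

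The obstacle is the size of the competing class. After rescaling, the square in (1.1) vanishes on every solution of

$$
\Delta u=W'(u)\quad\text{in }\mathbb R^d. \tag{1.4}
$$

Equations of this type have pearled, multi-ended and branched solutions (Dancer, 2001; del Pino et al., 2010; Malchiodi, 2009), and no classification is available. A minimizer has to be compared with all of them.

We carry out this comparison for a highly amphiphilic double well $W_0$, described in Definition 2.1, which satisfies

$$
W_0(u)=u^2\big(\tfrac12-\log u\big) \tag{1.5}
$$

on a long interval $0<u\le b$. Its codimension-$k$ profile is the Gausson of Białynicki-Birula and Mycielski (1979),

$$
\phi_k(z)=\exp\big((k-|z|^2)/2\big),\qquad z\in\mathbb R^k .
$$

Let $\mathcal G_k$ be the set of functions on $\mathbb R^d$ obtained from $\phi_k(x_1,\dots,x_k)$ by rigid motions. For $d=3$, the sets $\mathcal G_1,\mathcal G_2,\mathcal G_3$ consist of flat bilayers, straight filaments and micelles. With $\gamma:=(1-\log2)/2$, the functionalization per unit mass of $\phi_k$ is

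$$
\sigma_k:=\frac{\int_{\mathbb R^k}\frac{\eta_1}2|\nabla\phi_k|^2+\eta_2W_0(\phi_k)}{\int_{\mathbb R^k}\phi_k}=e^{k\gamma}\,\frac{k\eta_1+(2-k)\eta_2}{4}. \tag{1.6}
$$

The points at which $u$ fails to resemble this profile on the molecular scale form the set

$$
E_k(u;\theta,R):=\big\{x\in\Omega:\ \|u(x+\varepsilon\,\cdot)-\psi\|_{H^1(B_R)}>\theta\ \text{ for all }\psi\in\mathcal G_k\big\}.
$$

The relevant values of $\eta$ are expressed through

$$
\tau_k(\lambda):=\frac{1+k\lambda}{1+(k-2)\lambda},\qquad \gamma_*:=1-e^{-\gamma}<\gamma,\qquad \tau_*:=\tau_{d-1}(\gamma_*). \tag{1.7}
$$

Our main result follows; Theorem 4.3 gives it in full.

**Theorem 1.1.** *Let $W=W_0$. There are intervals $I_1,\dots,I_d$, depending only on $d$, such that:*

- *$I_d=[0,\tau_*)$;*
- *for $k\le d-1$, the interval $I_k$ is open and contains $\tau_k(\gamma)$;*
- *the left endpoint of $I_{d-1}$ is $\tau_*$.*

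*If $\eta\in I_k$, then the minimum of $\mathcal F_\varepsilon$ subject to (1.3) is $-(\sigma_kM+o(1))\varepsilon^2$. Every family $u_\varepsilon$ that satisfies (1.3) and has energy within $o(\varepsilon^2)$ of the minimum obeys*

$$
\lim_{\varepsilon\to0}\ \frac1\varepsilon\int_{E_k(u_\varepsilon;\theta,R)}|u_\varepsilon|\,dx=0\qquad\text{for all }\theta,R>0 .
$$

Since $R$ is arbitrary, pearls, end caps, junctions and structures of any other codimension carry a vanishing fraction of the mass. In three dimensions we obtain the following diagram.

| $\eta=\eta_2/\eta_1$ | Global minimizers |
|---|---|
| $0\le\eta<\tau_*=3-2\sqrt{2/e}\approx1.2845$ | micelles |
| $\eta=\tau_*$ | only micelles and filaments |
| $\tau_*<\eta\le 2-\log2\approx1.3069$, and slightly beyond | filaments |
| $\eta$ near $(3-\log2)/(1+\log2)\approx1.3625$ | bilayers |

The selection is stable under perturbation of the well. For each $\delta>0$, the $\delta$-admissible wells of Definition 2.1 include an open set of smooth double wells with $0<W''(0)<\infty$, the class treated by Kraitzman and Promislow (2017).

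**Theorem 1.2.** *Fix $\eta_1,\eta_2$ with $\eta\in I_k$, and fix $M,\theta,R>0$. There is $\delta>0$ such that the following holds for every $\delta$-admissible well and every $\varepsilon<\delta$. If $u$ satisfies (1.3) and its energy is within $\delta\varepsilon^2$ of the constrained minimum, then*

$$
\int_{E_k(u;\theta,R)}|u|\,dx\le\theta\varepsilon .
$$

*If the well is smooth, every classical solution of (1.2) that starts from such a $u$ satisfies this bound at all later times.*

The proof treats $T=-\Delta\log u$ as a local codimension; it equals $k$ on $\mathcal G_k$. We show that the average of $T$ against the weight $u^\beta$ increases with $\beta$, and that it can differ from an integer only at a definite cost. These two facts give a sharp bound on the energy of any collection of entire solutions, without classifying them.

Three ingredients are borrowed. The Hessian bound of Lemma 2.2 is a stationary form of the matrix Harnack inequality of Hamilton (1993), which Ren (2019) extended to logarithmic heat equations on compact manifolds. Our proof of it follows the log-convexity viewpoint of Helmensdorfer and Topping (2013). Lemma 3.3 uses the divergence-free Newton tensors of Reilly (1973). The description of microstructure by translation-invariant measures follows Alberti and Müller (2001) and Sandier and Serfaty (2012).

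Section 2 introduces the wells and their profiles and constructs low energy morphologies. Section 3 proves the sharp inequality for entire solutions. Section 4 applies it to arbitrary states of low energy.

## 2 Admissible wells and the dressing process

### 2.1 Admissible wells

**Definition 2.1.** Fix $b$ as large as Lemma 2.3 requires, in terms of $d$ only. Fix $b_+\in(b,2b]$ and set $\bar b:=b_++1$. The well $W_0$ is given by $W_0(0)=0$ and $W_0'(u)=uG_0(u)$, where $G_0$ is any smooth function on $\mathbb R\setminus\{0\}$ with the following properties.

1. $G_0(u)=-2\log|u|$ for $-\frac12\le u\le b$.
2. $-3\log b\le G_0<0$ on $[b,b_+)$, $\ G_0(b_+)=0<G_0'(b_+)$, and $0<G_0\le2$ on $(b_+,\infty)$.
3. $1\le G_0\le2$ for $u\le-\frac12$ and for $u\ge\bar b$.

For $0<\delta\le\frac14$, a well $W$ is **$\delta$-admissible** if $W=W_0$, or if $W\in C^\infty(\mathbb R)$, $W(0)=0$, and $G(u):=W'(u)/u$ satisfies

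$$
\min\{G_0,1/\delta\}-\delta\le G\le G_0+\delta\qquad\text{for }u\ne0. \tag{2.1}
$$

For an example take $G=\Theta\circ G_0$. Here $\Theta$ is smooth and nondecreasing, $\Theta(s)\le s$ with equality for $s\le1/\delta$, and $\Theta$ is constant for large $s$. This gives a smooth non-degenerate double well. Every smooth $G$ within uniform distance $\delta$ of this one also satisfies (2.1).

All admissible wells satisfy

$$
G\ge\tfrac34\ \text{ for }u\le\tfrac12\text{ and for }u\ge\bar b,\qquad |G(u)|\le C\big(1+\log_+(1/|u|)\big), \tag{2.2}
$$

and $W'\to W_0'$ uniformly on bounded sets as $\delta\to0$. In what follows $W_n$ is $\delta_n$-admissible with $\delta_n\to0$, and $\varepsilon_n\to0$. No relation between $\delta_n$ and $\varepsilon_n$ is assumed. We write $\mathcal F_n$ for the corresponding energy.

### 2.2 Bounded entire solutions

On the range $0\le u\le b$, equation (1.4) for $W_0$ reads

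$$
\Delta u+2u\log u=0. \tag{2.3}
$$

The next lemma holds in every dimension $d\geq 1$.

**Lemma 2.2.** *Let $u\ge0$ be a bounded solution of (2.3) on $\mathbb R^d$, with $u\not\equiv0$. Then $u$ is positive and smooth, and $v:=-\log u$ satisfies $\nabla^2v\le I$.*

*Proof.* Schauder estimates bound $u$ in $C^{2,1/2}(\mathbb R^d)$. For $a>0$, let $\mathcal C_a$ be the set of bounded functions $w\ge0$ such that

$$
w(x)^2\le e^{|y|^2/a}\,w(x+y)\,w(x-y)\qquad\text{for all }x,y .
$$

If $w\in\mathcal C_a$, then $w^m\in\mathcal C_{a/m}$. The heat kernel $g$ at time $h$ lies in $\mathcal C_{2h}$.

Given $y$, put $y_1=ay/(a+2h)$ and $y_2=y-y_1$. Apply the defining inequality to $w(z)$ with increment $y_1$, and to $g(x-z)$ with increment $y_2$. Multiplying, taking square roots and integrating in $z$ with the Cauchy-Schwarz inequality gives $e^{h\Delta}w\in\mathcal C_{a+2h}$. The choice $y_1=0$ gives $e^{h\Delta}w\in\mathcal C_{2h}$ for every bounded $w\ge0$.

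Define $S_hw:=e^{h\Delta}\big(w^{\exp(2h)}\big)$. Fix $t>0$ and let $h=t/j$. By the rules above, $S_h^ju\in\mathcal C_a$ with

$$
a=2h\sum_{i=0}^{j-1}e^{-2hi}\ge1-e^{-2t}.
$$

On the other hand, $u^{\exp(2h)}=u+2hu\log u+O(h^2)$ uniformly, so (2.3) gives $\|S_hu-u\|_\infty=o(h)$. The iterates $S_h^iu$, $i\le j$, take values in a bounded interval that does not depend on $h$. On this interval the map $w\mapsto w^{\exp(2h)}$ has Lipschitz constant $1+O(h)$. Hence $\|S_h^ju-u\|_\infty\le Cj\,o(h)\to0$ as $j\to\infty$.

Letting $t\to\infty$ shows that $u\in\mathcal C_1$. This implies positivity, hence smoothness, and the Hessian bound. ∎

For such a solution we write

$$
X:=\nabla v,\qquad N:=\nabla^2v,\qquad Q:=I-N\ge0,\qquad T:=\operatorname{tr}N,\qquad s:=|X|^2,\qquad q:=X\cdot QX\ge0 .
$$

Equation (2.3) becomes $T=s-2v$. Therefore

$$
s+\operatorname{tr}Q=d+2v. \tag{2.4}
$$

In particular $v\ge-d/2$, and $|X|^2$, $|Q|$ and $|T|$ are all bounded by $C(1+|v|)$. Differentiation gives

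$$
\nabla s=2X-2QX,\qquad\nabla T=-2QX,\qquad\operatorname{div}Q=2QX. \tag{2.5}
$$

We next show that the second well contributes no solution other than the constant $b_+$. Let $h(x)=(1-|x|^2)^{-1}$ on $B_1$. Since $|\nabla h|^2=4|x|^2h^4$ and $\Delta h=2dh^2+8|x|^2h^3$, we can fix $c=c(d)\ge d$ such that

$$
|\nabla h|^2-\Delta h-2h+2c\ge1\quad\text{in }B_1 .
$$

Set $\zeta=e^{c-h}$ in $B_1$ and $\zeta=0$ elsewhere, and require $b\ge e^c$. Then $\Delta\zeta\ge(G_0(\zeta)+1)\zeta$ in $B_1$, so $\zeta$ is a strict subsolution there for every admissible well. A positive solution $u$ of (1.4) therefore cannot touch a translate of $\zeta$ from above. Moving the translate continuously, we find that

$$
u>\zeta(\cdot-x_0)\ \text{ for one }x_0\quad\Longrightarrow\quad\inf u\ge e^{c-1}>1. \tag{2.6}
$$

**Lemma 2.3.** *If $b$ is sufficiently large, then every bounded solution $u\ge0$ of $\Delta u=W_0'(u)$ on $\mathbb R^d$ either equals $b_+$ identically or satisfies $u\le b$.*

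*Proof.* By translation and compactness, $W_0'(\sup u)\le0\le W_0'(\inf u)$. Hence $u\le b_+$. Suppose that $u(x_0)>b$.

First, $u$ is positive. The maximum principle of Vázquez (1984) states that a nonzero solution $u\ge0$ of $\Delta u\le f(u)$ is positive if $f$ is continuous and nondecreasing, $f(0)=0$, and $\int_0(yf(y))^{-1/2}dy=\infty$. Here we may take $f(y)=2y\log(1/y)$ for $y\le1/e$, and $f=2/e$ beyond.

Next, $u\le2b$ and $|\Delta u|\le6b\log b$, so $|\nabla u|\le Cb\sqrt{\log b}$. Thus $u\ge b/2$ on a ball about $x_0$ of radius $C^{-1}(\log b)^{-1/2}$. Since $\Delta u\le1$, the mean value inequality on balls of radius $2$ gives

$$
u\ge C^{-1}b(\log b)^{-d/2}-C\quad\text{on }B_1(x_0),
$$

with $C=C(d)$. For large $b$ this exceeds $e^c$, and (2.6) yields $\inf u>1$. As $W_0'<0$ on $(1,b_+)$, we conclude that $u\equiv b_+$. ∎

### 2.3 Codimension-$k$ profiles and their dressings

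**Lemma 2.4.** *Let $1\le k\le d$. For large $n$ there is a positive radial solution $\phi^n$ of $\Delta\phi=W_n'(\phi)$ on $\mathbb R^k$ such that $\phi^n\to\phi_k$ in $C^1_{\rm loc}$ and*

$$
\phi^n+|\nabla\phi^n|+|W_n'(\phi^n)|\le Ce^{-|z|/3}.
$$

*Proof.* If $W_n=W_0$, take $\phi^n=\phi_k$. Otherwise $W_n$ is smooth, $W_n''(0)>0$, and $W_n'$ grows at most linearly. For large $n$, the first positive zero of $W_n$ is close to $\sqrt e$, and $W_n'<0$ there. Under these hypotheses there is a positive, radially decreasing solution that tends to zero together with its gradient. See Berestycki and Lions (1983) for $k\ne2$ and Berestycki et al. (1983) for $k=2$.

The maximum principle gives $\phi^n\le\bar b$. The quantity $\frac12|\nabla\phi^n|^2-W_n(\phi^n)$ is nonincreasing in $|z|$ and tends to zero, so it is nonnegative. In particular $\phi^n(0)\ge\sqrt e-o(1)$.

Let $\phi$ be a subsequential limit in $C^1_{\rm loc}$, and regard these functions also as solutions on $\mathbb R^d$. If $\phi\equiv b_+$, then (2.6) would give $\inf\phi^n>1$, which is false. By Lemma 2.3, $\phi$ solves (2.3), and so its limit at infinity is $0$ or $1$. The value $1$ is excluded, since $\frac12|\nabla\phi|^2\ge W_0(\phi)$ and $W_0(1)>0$.

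Consequently $\phi^n<\frac12$ outside a fixed ball. By (2.2) and comparison, $\phi^n\le Ce^{-|z|/2}$, and the stated bounds follow from (2.2) and interior estimates.

Finally, apply Lemma 2.2 to $\phi$ on $\mathbb R^k$. By (2.5), $\operatorname{div}(\phi^2Qz)=\phi^2\operatorname{tr}Q$. Integration over $\mathbb R^k$, justified by (2.4) and the decay, gives $Q=0$. Hence $\phi=\phi_k$, and the whole sequence converges. ∎

**Proposition 2.5.** *Let $1\le k\le d$ and $M>0$, and let $K\subset\Omega$ be an open cube. For large $n$ there are functions $u_n\ge0$ in $H^2(\Omega)$, supported in $K$, with mass $\varepsilon_nM$ and $\varepsilon_n^{-2}\mathcal F_n(u_n)\to-\sigma_kM$.*

*Proof.* Write $\varepsilon=\varepsilon_n$ and $\ell=(\log\varepsilon)^2$. For $k<d$, let $\Gamma$ be a round $(d-k)$-sphere of radius $\varepsilon^{1/3}$. For $k=d$, let $\Gamma$ be a point, with $|\Gamma|=1$. Let $D$ be the distance to $\Gamma$, and let $\chi$ be a cut-off equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. The dressing of $\Gamma$ is

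$$
w:=\chi\big(D/(\varepsilon\ell)\big)\,\phi^n(D/\varepsilon).
$$

On its support, $\Delta D=(k-1)/D+O(\varepsilon^{-1/3})$, and the volume element is the product one up to a factor $1+o(1)$. By Lemma 2.4,

$$
|\varepsilon^2\Delta w-W_n'(w)|\le C\varepsilon^{2/3}e^{-D/(3\varepsilon)}+Ce^{-\ell/6}.
$$

Put $V:=\varepsilon^k|\Gamma|$, which is $O(\varepsilon^{4/3})$. The square in (1.1) contributes $O(\varepsilon^{4/3}V)$, so

$$
\int w=V\Big(\int\phi_k+o(1)\Big),\qquad\mathcal F_n(w)=-\varepsilon V\Big(\sigma_k\int\phi_k+o(1)\Big).
$$

Take $\lfloor\varepsilon M/\int w\rfloor$ translates of $w$. For $k<d$, each fits in a box with $d-k+1$ sides of length $O(\varepsilon^{1/3})$ and $k-1$ sides of length $O(\varepsilon\ell)$. For $k=d$, each fits in a cube of side $O(\varepsilon\ell)$. In both cases the total volume is $O(\varepsilon^{1/3}\ell^d)$, so the boxes can be stacked disjointly in one half of $K$.

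The missing mass is $O(\varepsilon^{4/3})$. We supply it by a multiple of a fixed smooth bump in the other half of $K$. By (2.2) this changes the energy by $O(\varepsilon^{8/3}\ell)=o(\varepsilon^2)$. The energy is additive over disjoint supports, which completes the proof. ∎

## 3 The energy of entire solutions

Let $\mathcal S$ be the set of nonzero, bounded, nonnegative solutions of $\Delta u=W_0'(u)$ on $\mathbb R^d$, with the $C^1_{\rm loc}$ topology. An **ensemble** is a translation-invariant Borel measure $\nu$ on $\mathcal S$ with $\int u(0)\,d\nu<\infty$. Its total mass may be infinite, as it is for a dilute collection of filaments.

If $f$ is a function of $u$ and its derivatives, $\langle f\rangle$ denotes the $\nu$-integral of its value at the origin. After an integration by parts, the functionalization terms have the density

$$
\Phi(u):=\eta_2W_0(u)-\tfrac12\eta_1uW_0'(u).
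$$

Our aim is the inequality $\langle\Phi\rangle\le\sigma_k\langle u\rangle$. By Lemma 2.3, the constant $b_+$ is the only element of $\mathcal S$ that does not solve (2.3). In Sections 3.1 and 3.2 we assume that $\nu$ gives it no weight.

### 3.1 Monotonicity of the mean codimension

By (2.4), for $\beta>1$ the product of $u^\beta$ with any polynomial in $v,X,Q$ is bounded by $Cu$, and is therefore integrable. If a vector field $Y$ and its divergence both have this form, then

$$
\langle\operatorname{div}Y\rangle=0. \tag{3.1}
$$

Indeed, take $\chi\in C_c^\infty$ with $\int\chi=1$. Invariance and Fubini's theorem give $\langle\operatorname{div}Y\rangle=-\langle Y\rangle\cdot\int\nabla\chi=0$.

Let $f$ be a polynomial. By (2.5) and the relation $s=T+2v$,

$$
\operatorname{div}\big(u^\beta f(T)X\big)=-u^\beta\big[(\beta-1)Tf(T)+2\beta vf(T)+2f'(T)q\big].
$$

Since $\partial_\beta u^\beta=-vu^\beta$, identity (3.1) yields

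$$
2\beta\frac{d}{d\beta}\langle u^\beta f(T)\rangle=(\beta-1)\langle u^\beta Tf(T)\rangle+2\langle u^\beta f'(T)q\rangle,\qquad\beta>1. \tag{3.2}
$$

We compare these moments with $m_k(\beta):=(e^\beta/\beta)^{k/2}$, which is proportional to $\int\phi_k^\beta$. It satisfies

$$
\frac{m_k'}{m_k}=\frac{k(\beta-1)}{2\beta},\qquad\frac{m_k(2)}{m_k(1)}=e^{k\gamma}.
$$

Define

$$
J_k(\lambda):=e^{k\gamma}\langle u\rangle-\langle u^2\rangle+\lambda\langle u^2(T-k)\rangle
$$

and the nonnegative defect

$$
\mathcal D_k:=\int_1^2\frac{m_k(2)\,(\beta-1-\log\beta)}{4\beta\, m_k(\beta)}\,\Big\langle u^\beta\big[(\beta-1)(T-k)^2+2q\big]\Big\rangle\,d\beta .
$$

**Lemma 3.1.** *For every $k$ we have $J_k(\gamma)=\mathcal D_k$.*

*Proof.* Let $y(\beta):=\langle u^\beta(T-k)\rangle/m_k(\beta)$. Taking $f=1$ and $f=T-k$ in (3.2) gives

$$
\Big(\frac{\langle u^\beta\rangle}{m_k}\Big)'=\frac{\beta-1}{2\beta}\,y,\qquad y'=\frac{\big\langle u^\beta[(\beta-1)(T-k)^2+2q]\big\rangle}{2\beta m_k}. \tag{3.3}
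$$

The function $\omega(\beta):=\frac12(\beta-1-\log\beta)$ satisfies $\omega'=(\beta-1)/(2\beta)$ and $\omega(2)=\gamma$, and it vanishes quadratically at $\beta=1$. By (2.4), $|y|\le C\langle u\rangle/(\beta-1)$. We may therefore integrate the first equation by parts:

$$
\frac{\langle u^2\rangle}{m_k(2)}-\frac{\langle u\rangle}{m_k(1)}=\gamma\,y(2)-\int_1^2\omega y'\,d\beta .
$$

Multiplication by $m_k(2)$ gives the claim. ∎

Let $e_m\ge0$ be the $m$-th elementary symmetric function of the eigenvalues of $Q$, so that $e_0=1$ and $e_1=d-T$. The next inequality is an equality on both $\mathcal G_{d-1}$ and $\mathcal G_d$. It determines the transition between them.

**Lemma 3.2.** *We have $J_{d-1}(\gamma_*)\ge0$. Equality implies $\langle u^\beta(e_2+q)\rangle=0$ for $1<\beta<2$.*

*Proof.* By (2.5),

$$
\operatorname{div}(u^\beta QX)=u^\beta\big[(2-\beta)q+\operatorname{tr}QN\big],
$$

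so $\langle u^\beta\operatorname{tr}QN\rangle=-(2-\beta)\langle u^\beta q\rangle$. We also have the algebraic identity

$$
(T-d)(T-d+1)=e_1^2-e_1=2e_2-\operatorname{tr}QN .
$$

Set $\tilde y:=\langle u^\beta(T-d+1)\rangle/m_d$. Combining these two facts with (3.2), we obtain

$$
\tilde y'=\frac{\big\langle u^\beta\big[2(\beta-1)e_2+\big(2+(\beta-1)(2-\beta)\big)q\big]\big\rangle}{2\beta m_d}\ge0\qquad\text{on }(1,2).
$$

Since $m_d=m_1m_{d-1}$, the first equation of (3.3) with $k=d-1$ reads $(\langle u^\beta\rangle/m_{d-1})'=m_1'\tilde y$. Here $m_1'>0$, so

$$
\frac{\langle u^2\rangle}{m_{d-1}(2)}-\frac{\langle u\rangle}{m_{d-1}(1)}\le\big(m_1(2)-m_1(1)\big)\,\tilde y(2),
$$

with equality only if $\tilde y$ is constant. Multiply by $m_{d-1}(2)$ and use $1-m_1(1)/m_1(2)=\gamma_*$. ∎

### 3.2 Bounds on the fractional part of the codimension

Lemma 3.1 will select codimension $k$ at the single value $\eta=\tau_k(\gamma)$. To obtain an interval, we must control the linear quantity $\langle u^2(T-k)\rangle$ by the defect, in which $T-k$ appears quadratically. This is where the integrality of $k$ enters.

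**Lemma 3.3.** *There is a constant $C_d$ such that $|\langle u^2(T-k)\rangle|\le C_d\mathcal D_k$ for every ensemble and every $k\in\{0,\dots,d\}$.*

*Proof.* Define the Newton tensors by $A_{-1}=0$ and $A_m=e_mI-QA_{m-1}$ for $0\le m\le d$, and put $e_{d+1}=0$. They are nonnegative and commute with $Q$. They satisfy

$$
\operatorname{tr}A_m=(d-m)e_m,\qquad\operatorname{tr}QA_m=(m+1)e_{m+1}.
$$

Since $Q$ is the Hessian of $\frac12|x|^2-v$, they are divergence free (Reilly, 1973).

Write $f\approx g$ if $|\langle u^2(f-g)\rangle|\le C\langle u^{7/4}q\rangle$ with $C$ independent of $\nu$. Since $0\le X\cdot QA_mX\le|A_m|\,q$, relation (2.4) shows that any polynomial multiple of $X\cdot QA_mX$ is $\approx0$.

Let $P=P(s,T)$ be a polynomial. By (2.5),

$$
\begin{aligned}
u^{-2}\operatorname{div}(u^2PA_mX)={}&P\big[(d-m)e_m-(m+1)e_{m+1}\big]\\
&-2(P-P_s)\,X\cdot A_mX-2(P_s+P_T)\,X\cdot QA_mX .
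\end{aligned}
$$

Moreover $X\cdot A_mX=se_m-X\cdot QA_{m-1}X$. With $\tilde P:=2s(P-P_s)$, identity (3.1) therefore gives

$$
(m+1)Pe_{m+1}\approx\big[(d-m)P-\tilde P\big]e_m,\qquad0\le m\le d. \tag{3.4}
$$

The case $m=0$ says that $\tilde P\approx TP$. Applying this to the product $P\,p(T)$, we get

$$
\tilde P\,p(T)\approx TP\,p(T)\qquad\text{for every polynomial }p. \tag{3.5}
$$

Let $p_m(T):=\binom{d-T}{m}$. We claim that $Pe_m\approx Pp_m(T)$ for all $P$ and all $0\le m\le d+1$. This is trivial for $m=0$. If it holds for some $m\le d$, then (3.4) and (3.5) give

$$
(m+1)Pe_{m+1}\approx\big[(d-m)P-\tilde P\big]p_m\approx(d-m-T)Pp_m=(m+1)Pp_{m+1},
$$

which proves the claim. Taking $m=d+1$ and $P=1$, we find that $p_{d+1}(T)\approx0$.

The polynomial $p_{d+1}$ has simple zeros at $0,1,\dots,d$. Expanding it about $k$ and using (2.4) yields

$$
|\langle u^2(T-k)\rangle|\le C\big\langle u^{7/4}\big[(T-k)^2+q\big]\big\rangle .
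$$

Since $u\le e^{d/2}$, we have $u^{7/4}\le Cu^\beta$ for $\frac32\le\beta\le\frac74$. The right side is therefore at most $C\mathcal D_k$. ∎

We also need the solutions on which the defect vanishes. Let $\mathcal G_0$ consist of the constant $1$.

**Lemma 3.4.** *If $u$ is as in Lemma 2.2 and $q\equiv0$, then $T$ equals a constant $j\in\{0,\dots,d\}$ and $u\in\mathcal G_j$.*

*Proof.* Since $Q\ge0$, we have $QX=0$, and $T$ is constant by (2.5). Differentiating $QX=0$ gives $(X\cdot\nabla)N=N-N^2$. Hence

$$
X\cdot\nabla\operatorname{tr}N^m=m\big(\operatorname{tr}N^m-\operatorname{tr}N^{m+1}\big),
$$

and by induction $\operatorname{tr}N^m\equiv T$ for every $m\geq1$. It follows that $\operatorname{tr}\big[(N-N^2)^2\big]=0$, so $N$ is an orthogonal projection of rank $j=T$.

As $|N|^2$ is constant and $\Delta N=\nabla^2T=0$, we have $|\nabla N|^2=\frac12\Delta|N|^2=0$. Thus $v$ is a quadratic polynomial that is bounded below, and $v=\frac12|N(x-x_0)|^2+v_0$. The equation $T=s-2v$ gives $v_0=-j/2$. ∎

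### 3.3 The optimal ensembles

Set $c_d:=\min\{1/(2C_d),1/10\}$. Each $\tau_k$ in (1.7) is increasing on $(0,1)$. We define

$$
\begin{aligned}
I_k&:=\big(\tau_k(\gamma-c_d),\,\tau_k(\gamma+c_d)\big)\qquad(1\le k\le d-2),\\
I_{d-1}&:=\big(\tau_*,\,\tau_{d-1}(\gamma+c_d)\big),\qquad I_d:=[0,\tau_*).
\end{aligned}
$$

**Theorem 3.5.** *If $\eta\in I_k$, then $\sigma_k>0$ and every ensemble satisfies*

$$
\langle\Phi\rangle\le\sigma_k\langle u\rangle .
$$

*Equality holds only if $\nu$ is carried by $\mathcal G_k$. If $\eta=\tau_*$, the inequality holds with the constant $\sigma_{d-1}=\sigma_d>0$, and equality holds only if $\nu$ is carried by $\mathcal G_{d-1}\cup\mathcal G_d$.*

*Proof.* Suppose first that $\nu$ gives no weight to $b_+$. On solutions of (2.3) we have $\Phi=(\eta_2-\eta_1)vu^2+\frac12\eta_2u^2$. Identity (3.2) with $f=1$ and $\beta=2$ gives $\langle vu^2\rangle=-\frac14\langle Tu^2\rangle$. Put $a_k:=\frac14\big(k\eta_1+(2-k)\eta_2\big)$, so that $\sigma_k=e^{k\gamma}a_k$. Whenever $a_k\neq0$,

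$$
\sigma_k\langle u\rangle-\langle\Phi\rangle=a_kJ_k(\lambda),\qquad\lambda:=\frac{\eta_2-\eta_1}{4a_k}. \tag{3.6}
$$

If $\eta=\tau_k(\lambda)$ with $0<\lambda<1$, then $a_k=\eta_1/\big(2+2(k-2)\lambda\big)>0$, and $\lambda$ is the number appearing in (3.6).

*The case $k\le d-1$.* For $|\lambda-\gamma|<c_d$, Lemmas 3.1 and 3.3 give

$$
J_k(\lambda)=\mathcal D_k+(\lambda-\gamma)\langle u^2(T-k)\rangle\ge\tfrac12\mathcal D_k .
$$

For $k=d-1$ and $\gamma_*<\lambda\le\gamma$, we use that $J_{d-1}$ is affine in $\lambda$. Lemmas 3.1 and 3.2 give

$$
J_{d-1}(\lambda)\ge\frac{\lambda-\gamma_*}{\gamma-\gamma_*}\,\mathcal D_{d-1}.
$$

*The case $\eta=\tau_*$.* Here $a_d=a_{d-1}-\frac14(\eta_2-\eta_1)=e^{-\gamma}a_{d-1}$, so $\sigma_d=\sigma_{d-1}>0$. The inequality is Lemma 3.2.

*The case $k=d$.* At $\eta=0$ we have $a_d>0$ and $\lambda=-1/d$. Since $T\le d$,

$$
J_d(-1/d)=\mathcal D_d+(\gamma+1/d)\langle u^2(d-T)\rangle\ge\mathcal D_d .
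$$

For fixed $\eta_1$, both $\sigma_d$ and the left side of (3.6) are affine in $\eta$. We interpolate between $\eta=0$ and $\eta=\tau_*$.

Thus for every $\eta\in I_k$ we have $\sigma_k>0$, and the left side of (3.6) is at least a positive multiple of $\mathcal D_k$. If it vanishes, then $q=0$ and $T=k$ at the origin for $\nu$-almost every $u$. By invariance and continuity these identities hold everywhere, and Lemma 3.4 gives $u\in\mathcal G_k$.

At $\eta=\tau_*$, equality gives $q\equiv0$ and $e_2\equiv0$ in the same way. Then $u\in\mathcal G_j$ for some $j$, and $e_2=\binom{d-j}{2}=0$ forces $j\ge d-1$.

Finally, $\Phi(b_+)=\eta_2W_0(b_+)\le0<\sigma_kb_+$. Any weight on the constant $b_+$ therefore makes the inequality strict. ∎

## 4 The morphology of global minimizers

Given $u\in H^2(\Omega)$, we rescale by setting $U(y):=u(\varepsilon y)$ and $r:=\Delta U-W'(U)$. For periodic functions of $y$ we write

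$$
\langle f\rangle_\varepsilon:=\varepsilon^{d-1}\int_{\Omega/\varepsilon}f\,dy,\qquad\Lambda^2:=\varepsilon^{-1}\langle r^2\rangle_\varepsilon .
$$

Then $\langle1\rangle_\varepsilon=|\Omega|/\varepsilon$, the constraint (1.3) reads $\langle U\rangle_\varepsilon=M$, and

$$
\varepsilon^{-2}\mathcal F_\varepsilon(u)=\tfrac12\Lambda^2-\Big\langle\tfrac12\eta_1|\nabla U|^2+\eta_2W(U)\Big\rangle_\varepsilon. \tag{4.1}
$$

### 4.1 Bounds on the residual

**Lemma 4.1.** *Fix $M_0>0$. There are $C,\varepsilon_0>0$ such that for every admissible well, every $\varepsilon<\varepsilon_0$ and every $u$ with $|\langle U\rangle_\varepsilon|\le M_0$,*

$$
\varepsilon^{-2}\mathcal F_\varepsilon(u)\ge\tfrac14\Lambda^2-C .
$$

*If in addition $\mathcal F_\varepsilon(u)\le M_0\varepsilon^2$, then*

$$
\big\langle|U|+U^2+|W'(U)|\big\rangle_\varepsilon\le C,\qquad\big\langle r^2+U_-^2+U(U-\bar b)_+\big\rangle_\varepsilon\le C\varepsilon. \tag{4.2}
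$$

*For $0<M\le M_0$, the minimum of $\mathcal F_\varepsilon$ subject to (1.3) is attained.*

*Proof.* Multiply $r$ by $U_-:=\max\{-U,0\}$ and by $(U-\bar b)_+$, and integrate. By (2.2),

$$
\langle U_-^2+U(U-\bar b)_+\rangle_\varepsilon\le C\varepsilon\Lambda^2 .
$$

Next multiply $r$ by $\min\{U_-/\kappa,1\}$ and let $\kappa\to0$. This gives

$$
\tfrac34\langle U_-\rangle_\varepsilon\le\langle|W'(U)|\mathbf 1_{U<0}\rangle_\varepsilon\le\langle|r|\rangle_\varepsilon\le|\Omega|^{1/2}\Lambda .
$$

Together with the bound on $\langle U\rangle_\varepsilon$, these estimates imply

$$
\langle|U|+U^2\rangle_\varepsilon\le C(1+\Lambda+\varepsilon\Lambda^2).
$$

By (2.2), $|W(u)|+|uW'(u)|\le C(|u|+u^2)$. Also

$$
\langle|\nabla U|^2\rangle_\varepsilon=-\langle UW'(U)\rangle_\varepsilon-\langle rU\rangle_\varepsilon. \tag{4.3}
$$

The last term of (4.1) is therefore $O(1+\Lambda+\varepsilon\Lambda^2)$, which proves the first claim.

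If the energy is bounded as stated, then so is $\Lambda$, and it remains to estimate $\langle|W'(U)|\rangle_\varepsilon$. We have $\langle W'(U)\rangle_\varepsilon=-\langle r\rangle_\varepsilon=O(1)$. The function $W'(U)$ is negative only where $U<0$, which was treated above, or where $\frac12<U<\bar b$, and there $|W'(U)|\le CU$. This proves (4.2).

For fixed $\varepsilon$ the same estimates bound minimizing sequences in $H^2$. Since $W'$ is continuous with linear growth, the energy is weakly lower semicontinuous on $H^2$, and the minimum is attained. ∎

### 4.2 Passage to an ensemble

For a set $\mathcal G\subset\mathcal S$, define $E_{\mathcal G}(u;\theta,R)$ in the same way as $E_k$, with $\mathcal G$ in place of $\mathcal G_k$. We abbreviate $\langle\cdot\rangle_n:=\langle\cdot\rangle_{\varepsilon_n}$.

**Proposition 4.2.** *Suppose that $\langle U_n\rangle_n\to M\in\mathbb R$ and $\mathcal F_n(u_n)\le C\varepsilon_n^2$. Then $\langle(U_n)_-\rangle_n\to0$. Along a subsequence there is an ensemble $\nu$ such that*

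$$
\langle u\rangle=M,\qquad\liminf_{n\to\infty}\varepsilon_n^{-2}\mathcal F_n(u_n)\ge-\langle\Phi\rangle .
$$

*If $\nu$ is carried by $\mathcal G$, then along this subsequence*

$$
\varepsilon_n^{-1}\int_{E_{\mathcal G}(u_n;\theta,R)}|u_n|\,dx\to0\qquad\text{for all }\theta,R>0 .
$$

*Proof.* We omit the index on $U_n$ and $r_n$.

*Step 1: little mass remains in the solvent.* For $0<|u|\le\kappa\le\frac12$, condition (2.1) gives $W_n'(u)/u\ge\min\{2\log(1/\kappa),1/\delta_n\}-\frac14$. The bound on $\langle|W_n'(U)|\rangle_n$ then yields

$$
\limsup_{n\to\infty}\ \langle|U|\mathbf 1_{|U|\le\kappa}\rangle_n\le\frac{C}{\log(1/\kappa)}. \tag{4.4}
$$

Since $\langle U_-^2\rangle_n\to0$, it follows that $\langle U_-\rangle_n\to0$.

*Step 2: regularization.* Put

$$
\bar U:=\min\{U_+,\bar b+1\},\qquad V:=(1-\Delta)^{-1}\big(\bar U-W_n'(\bar U)\big).
$$

The periodic functions $V$ lie in a fixed closed ball $\mathcal K$ of $C^{1,1/2}(\mathbb R^d)$. This ball is translation invariant and compact in $C^1_{\rm loc}$. We have

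$$
(1-\Delta)(U-V)=-r+\big(U-W_n'(U)\big)-\big(\bar U-W_n'(\bar U)\big).
$$

By (2.2), the square of the right side is at most $C\big(r^2+U_-^{3/2}+U_-^2+U(U-\bar b)_+\big)$. Its average tends to zero by (4.2) and Step 1. Hence

$$
\big\langle(U-V)^2+|\nabla(U-V)|^2+(\bar U-V)^2\big\rangle_n\to0. \tag{4.5}
$$

*Step 3: the ensemble.* Let $\nu_n$ be the image of the measure $\varepsilon_n^{d-1}dy$ on $\Omega/\varepsilon_n$ under the map $y\mapsto V(y+\cdot)\in\mathcal K$. It is translation invariant, and

$$
\nu_n\{w:|w(y_0)|\ge\kappa\}\le\kappa^{-2}\langle V^2\rangle_n\le C\kappa^{-2}\qquad\text{for each }y_0 .
$$

The $\nu_n$ are therefore uniformly bounded on compact subsets of the locally compact space $\mathcal K\setminus\{0\}$. A subsequence converges vaguely to a translation-invariant Radon measure $\nu$ on this space.

To identify the support of $\nu$, write

$$
\Delta V-W_0'(V)=(V-\bar U)+(W_n'-W_0')(\bar U)+\big(W_0'(\bar U)-W_0'(V)\big).
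$$

Fix $\chi\in C_c^\infty(\mathbb R^d)$, and consider the continuous function

$$
\Psi(w):=\Big|\int w\Delta\chi-W_0'(w)\chi\Big|+\int w_-|\chi|
$$

on $\mathcal K$. The function $W_0'$ is locally Hölder continuous, and $V_-\le|V-\bar U|$. Hence (4.5) and the uniform convergence of $W_n'$ show that $\int\Psi\,d\nu_n\to0$ over each compact subset of $\mathcal K\setminus\{0\}$. Thus $\Psi=0$ holds $\nu$-almost everywhere. Using countably many $\chi$, we conclude that $\nu$ is carried by $\mathcal S$.

*Step 4: mass and energy.* For $g\in C_c^\infty(0,\infty)$, relation (4.5) and vague convergence give $\langle g(U)\rangle_n\to\langle g(u)\rangle$. By uniform approximation the same holds for $g\in C_c(0,\infty)$.

We apply this to truncations of the functions $u$, $W_n(u)$ and $uW_n'(u)$. These converge locally uniformly and are bounded by $C(|u|+u^2)$. By (4.2) and (4.4), the region where $U\notin[\kappa,\bar b+1]$ contributes at most $C/\log(1/\kappa)+o(1)$ to their averages. Letting $\kappa\to0$ gives $\langle u\rangle=M$ and

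$$
\big\langle\eta_2W_n(U)-\tfrac12\eta_1UW_n'(U)\big\rangle_n\to\langle\Phi\rangle .
$$

Since $\langle rU\rangle_n\to0$, the lower bound follows from (4.1) and (4.3).

*Step 5: morphology.* Suppose that $\nu$ is carried by $\mathcal G$. The set

$$
\mathcal A:=\Big\{w\in\mathcal K:\ |w(0)|\ge\kappa/2,\ \inf_{\psi\in\mathcal G}\|w-\psi\|_{H^1(B_R)}\ge\theta/2\Big\}
$$

is compact in $\mathcal K\setminus\{0\}$ and has $\nu(\mathcal A)=0$. Hence $\nu_n(\mathcal A)\to0$.

If $\varepsilon_ny\in E_{\mathcal G}(u_n;\theta,R)$ and $|U(y)|>\kappa$, then at least one of the following holds:

$$
|U-V|(y)\ge\kappa/2,\qquad\|U-V\|_{H^1(B_R(y))}\ge\theta/2,\qquad V(y+\cdot)\in\mathcal A .
$$

The measure of each of these sets with respect to $\varepsilon_n^{d-1}dy$ tends to zero, the first two by (4.5). Since $\langle U^2\rangle_n\le C$, so does the mass they carry. The remaining points have $|U|\le\kappa$ and are controlled by (4.4). Let $\kappa\to0$. ∎

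### 4.3 The $\Gamma$-limit and the selection of codimension

We can now state the full result.

**Theorem 4.3.** *Let $\eta\in I_k$ and $\varepsilon_n\to0$, and let $W_n$ be $\delta_n$-admissible with $\delta_n\to0$.*

1. *Identify $u$ with the measure $\varepsilon_n^{-1}u\,dx$. With respect to weak-$*$ convergence on $\Omega$, the functionals $\varepsilon_n^{-2}\mathcal F_n$ $\Gamma$-converge to the functional that equals $-\sigma_k\rho(\Omega)$ on measures $\rho\ge0$ and $+\infty$ on all other measures.*
2. *For $M>0$ and large $n$, the minimum of $\varepsilon_n^{-2}\mathcal F_n$ subject to (1.3) is attained. It converges to $-\sigma_kM$.*
3. *If $u_n$ satisfies (1.3) and $\varepsilon_n^{-2}\mathcal F_n(u_n)\to-\sigma_kM$, then*
$$
\varepsilon_n^{-1}\int_{E_k(u_n;\theta,R)}|u_n|\,dx\to0\qquad\text{for all }\theta,R>0 .
$$

*For $\eta=\tau_*$ the same statements hold with the constant $\sigma_{d-1}=\sigma_d$, and with $\mathcal G_{d-1}\cup\mathcal G_d$ in place of $\mathcal G_k$.*

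*Proof.* Suppose that $\varepsilon_n^{-1}u_n\,dx$ converges weakly-$*$ to $\rho$ and that $\varepsilon_n^{-2}\mathcal F_n(u_n)$ is bounded above. Proposition 4.2 gives $\rho\ge0$. Together with Theorem 3.5 it gives

$$
\liminf_{n\to\infty}\varepsilon_n^{-2}\mathcal F_n(u_n)\ge-\langle\Phi\rangle\ge-\sigma_k\langle u\rangle=-\sigma_k\rho(\Omega). \tag{4.6}
$$

For the upper bound, approximate $\rho\ge0$ by finite sums of point masses. Apply Proposition 2.5 in small disjoint cubes about these points and take a diagonal sequence. This proves the first statement.

The second statement follows from Lemma 4.1, Proposition 2.5 and the same lower bound, with $M$ in place of $\rho(\Omega)$.

Under the hypotheses of the third statement, both inequalities in (4.6) are equalities for every subsequential ensemble. By Theorem 3.5 the ensemble is carried by $\mathcal G_k$, or by $\mathcal G_{d-1}\cup\mathcal G_d$ when $\eta=\tau_*$. Proposition 4.2 gives the conclusion along a subsequence of every subsequence, and hence along the whole sequence. ∎

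Theorem 1.1 is the case $W_n=W_0$. If the first assertion of Theorem 1.2 failed, there would be $\delta_n\to0$, $\delta_n$-admissible wells, $\varepsilon_n<\delta_n$ and functions $u_n$ contradicting Theorem 4.3. The assertion about the flow follows because (1.2) preserves the mass and does not increase the energy.

## 5 Conclusion

For the logarithmic well, each codimension is the ground state of the strong FCH energy on an interval of the functionalization ratio. In three dimensions, increasing $\eta_2/\eta_1$ leads from micelles to filaments, with no intermediate phase, and at larger values to bilayers. The comparison covers all states of the given mass and uses no spectral hypothesis. For nearby smooth wells it also gives a nonlinear counterpart of pearling stability: along a trajectory that starts near the minimum energy, pearls and other defects never involve more than a small fraction of the mass.

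Several questions remain open.

- **The gaps between the intervals.** The $I_k$ are not shown to fill the parameter axis. For $d=3$, formula (1.6) shows that filaments cannot be optimal beyond $\eta=\sqrt{2e}-1\approx1.3316$, so $I_2$ covers at least $47\%$ of the largest possible filament range. We do not know whether networks intervene between filaments and bilayers.
- **A fixed non-degenerate well.** Theorem 1.2 makes the exceptional mass fraction small, but does not show that it vanishes with $\varepsilon$. Wells far from $W_0$, including the usual quartic, are not covered.
- **The macroscopic shape.** The $\Gamma$-limit at order $\varepsilon^2$ depends only on the total mass. The shapes of the selected filaments and bilayers must be decided at a higher order.
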